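\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title[Approximation and traces in $\ell_2$-sums of weak Hilbert spaces]
{The approximation property and the trace formula in $\ell_2$-sums of weak Hilbert spaces}
\author{Claude}
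\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a weak Hilbert space $X$ such that $\ell_2(X)$ has a subspace without the compact approximation property. This settles in the negative a problem left open by Johnson and Szankowski, who showed that all subspaces of $\ell_2(X)$ have the approximation property when the weak Hilbert space $X$ has an unconditional basis. We also find a nuclear operator on $\ell_2(X)$ with square zero and trace one, so that the Grothendieck-Lidskii formula, valid in $X$ by a theorem of Pisier, fails in $\ell_2(X)$. The space $X$ has type $2$ and a Schauder basis, and the Euclidean distances of its $n$-dimensional subspaces grow more slowly than every iterate of the logarithm.
\end{abstract}

\maketitle

MSC2020 classification, primary: 46B28, 46B03. Secondary: 46B07, 47B10.

\section{Introduction}

The purpose of this paper is to decide whether two basic properties of weak Hilbert spaces survive the passage from $X$ to the space $\ell_2(X)$ of square summable $X$-valued sequences. The first one is the \textit{hereditary approximation property} (HAP), which means that every closed subspace has the approximation property. The second one is the Grothendieck-Lidskii formula
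\begin{equation}\label{EQlidskii}
\tr T=\sum_{k}\lambda_k(T)
\end{equation}
for all nuclear operators $T$ whose eigenvalues $\lambda_k(T)$, repeated according to algebraic multiplicity, are absolutely summable.

Hilbert spaces have both properties (for the second one, see \cite{Gro,Lid}), and only spaces close to them can have the first. Indeed, after the counterexamples of Enflo \cite{Enf} and Davie \cite{Dav} to the approximation problem, Szankowski \cite{Sza} proved that a space with the HAP has type $2-\varepsilon$ and cotype $2+\varepsilon$ for every $\varepsilon>0$. The first non-Hilbertian spaces with the HAP are due to Johnson \cite{Joh}. Later Pisier \cite{PisWH,PisBook} introduced the weak Hilbert spaces, in which every finite-dimensional subspace contains a uniformly Euclidean and uniformly complemented subspace of proportional dimension. He showed that Fredholm determinants can be developed in this class much as in Hilbert space, and deduced that weak Hilbert spaces have the HAP and satisfy \eqref{EQlidskii}. Johnson and Szankowski \cite{JStrace} extended the trace formula to the larger class of $\Gamma$-spaces.

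A finite direct sum of weak Hilbert spaces is weak Hilbert. However, $\ell_2(X)$ is weak Hilbert only when $X$ is isomorphic to a Hilbert space, so Pisier's theorems give no information about it. A method that does apply to $\ell_2(X)$ was found by Johnson and Szankowski in \cite{JShap}. It is based on the quantities
\[
d_n(X)=\sup\big\{d(F,\ell_2^{\dim F}):F\subset X,\ \dim F\leq n\big\},
\]
where $d$ is the Banach-Mazur distance. They proved that $X$ has the HAP if $d_n(X)$ tends to infinity slowly enough, and in this way obtained a non-Hilbertian space with a symmetric basis and the HAP. Now $d_n(\ell_2(X))=d_n(X)$, and by the work of Nielsen and Tomczak-Jaegermann \cite{NT}, weak Hilbert spaces with an unconditional basis satisfy the required growth condition. Hence $\ell_2(X)$ has the HAP for all such $X$. The estimates of \cite{NT} depend on the lattice structure, and this leaves the following problem open:
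\begin{center}
\textit{Does $\ell_2(X)$ have the HAP for every weak Hilbert space $X$?}
\end{center}

In the negative direction, the closest result we know is that of Casazza, Garc\'{\i}a, and Johnson \cite{CGJ}. Running Davie's construction in $(\sum\ell_{p_n}^{k_n})_2$ with $p_n\downarrow2$, they found a space without the HAP which narrowly misses being weak Hilbert, and which is the direct sum of two spaces with the HAP. That space has an unconditional basis, whereas, by the above, a counterexample to our problem cannot have one.

We show that the answer is negative. More precisely, we construct a weak Hilbert space $X$ of type $2$, with a Schauder basis, such that $\ell_2(X)$ has a subspace failing even the compact approximation property, and such that some nuclear operator $T$ on $\ell_2(X)$ satisfies
\[
T^2=0,\qquad \tr T=1
\]
(Theorem~\ref{THMmain}). Thus \eqref{EQlidskii} fails in $\ell_2(X)$ as well. In fact, while all finite sums of copies of $X$ have the HAP, no infinite unconditional sum of copies of $X$ has it. Moreover, given any nondecreasing $w:\nn\to[1,\infty)$ with $\sum_j1/w(j)<\infty$, we can arrange that
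\[
d_n(X)=O\big(w(\log^*n)\big),
\]
where $\log^*n$ is the number of times that $\log_2$ must be applied to $n$ in order to reach a value not exceeding $1$. So the answer remains negative if one assumes, in addition, that $d_n(X)$ grows more slowly than every iterate of the logarithm.

Let us explain the role of the $\ell_2$-sum. Roughly speaking, the weak Hilbert property bounds what may happen at each single dimension, but it allows small effects to accumulate over many well separated dimensions. We take a long chain of Euclidean spaces, the dimension of each being the square of the preceding one, and place in all of them almost orthogonal systems with a common index set. We then define a norm which is small on the vectors obtained by choosing the same index along the whole chain. In $\ell_2(X)$ one can average many copies of such a configuration. After averaging, all the even terms of the chain represent one Euclidean space, and all the odd terms represent a second, much larger one. The gain accumulated along the chain then forces the normalized traces of an operator on these two spaces to be nearly equal.

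Several ingredients are borrowed from earlier work. The comparison of normalized traces on overlapping blocks is the method of Enflo \cite{Enf}, and the use of random characters and signs for this purpose is due to Davie \cite{Dav}. Preserving inner products by a random reduction of dimension is the idea of the Johnson-Lindenstrauss lemma \cite{JL}. Our norm is modelled on fractional Sobolev norms, which also underlie Babenko's conditional bases \cite{Bab}. Its terms are averages of Peetre's $K$-functional (see \cite{BL}) over a long logarithmic range, in the spirit of the logarithmic perturbations of Kalton and Peck \cite{KP}. Finally, the use of subspaces of small codimension whose low-dimensional subspaces are Euclidean goes back to \cite{Joh}.

The paper is organized in the following way. Section~\ref{SECprelim} collects the facts we need on approximation properties, weak Hilbert spaces, and factorization of matrices. In Section~\ref{SECfinite} we define the finite-dimensional building blocks and prove the estimates for their norms. In Section~\ref{SECwh} we assemble the space $X$ and verify that it is weak Hilbert by estimating determinants. Section~\ref{SECsum} contains the construction of the subspace and of the nuclear operator, the main theorem, and some consequences. A probabilistic lemma is proved in the appendix.

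We work with real scalars, and all subspaces are closed. The complex case follows by complexification, see Remark~\ref{REMcomplex}.

\section{Preliminaries}\label{SECprelim}

Euclidean norms are denoted by $|\cdot|$, and the closed unit ball of a Banach space $E$ by $B_E$. For a finite set $\Omega$, the symbol $\ee_\omega$ stands for the average over $\omega\in\Omega$, and the spaces $L_2(\Omega)$ and $L_2(\Omega;E)$ are taken with respect to the normalized counting measure.

\subsection{Approximation properties and traces}

A Banach space $E$ has the \textit{approximation property} (AP) if its identity is a limit of finite-rank operators, uniformly on compact sets. Allowing compact operators instead, one obtains the weaker \textit{compact approximation property} (CAP). If $z_\mu\in E$ and $\varphi_\mu\in E^*$ satisfy $\sum_\mu\|\varphi_\mu\|\|z_\mu\|<\infty$, then the functional
\begin{equation}\label{EQfunctional}
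S\mapsto\sum_\mu\varphi_\mu(Sz_\mu)
\end{equation}
on the bounded operators of $E$ is continuous for uniform convergence on compact sets. The operator $T=\sum_\mu\varphi_\mu(\cdot)z_\mu$ is called nuclear, and if $E$ has the AP, the number $\tr T=\sum_\mu\varphi_\mu(z_\mu)$ depends only on $T$. Also, $E$ has the AP whenever $E^*$ has it. For these facts see \cite[Section 1.e]{LT}.

We say that $E$ is \textit{crudely finitely representable} in $Y$ if, for some $C$, every finite-dimensional subspace of $E$ is $C$-isomorphic to a subspace of $Y$. The \textit{type $2$ constant} of $E$ is the least $C$ such that $\ee\|\sum_a\epsilon_ax_a\|^2\leq C^2\sum_a\|x_a\|^2$ for all finite families in $E$, where the $\epsilon_a$ are independent random signs. Recall that the type $2$ constant of $\ell_\infty^N$ is at most $C_0\sqrt{\log_2(2N)}$, with $C_0$ absolute.

\subsection{Weak Hilbert spaces}

A Banach space $E$ is \textit{weak Hilbert} if there are $\delta,C>0$ such that each finite-dimensional $F\subset E$ contains a subspace $F_0$ with $\dim F_0\geq\delta\dim F$ which is $C$-isomorphic to a Euclidean space and $C$-complemented in $E$. We shall use the following results of Pisier.

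\begin{theorem}[\cite{PisWH}, see also {\cite[Chapters 12 and 15]{PisBook}}]\label{THMpisier}
A Banach space $E$ is weak Hilbert if and only if there is a constant $C$ such that
\[
\big|\det\big(f_a(x_b)\big)_{a,b=1}^n\big|\leq C^n
\]
for all $n$, all $x_1,\ldots,x_n\in B_E$, and all $f_1,\ldots,f_n\in B_{E^*}$. Subspaces, duals, and finite direct sums of weak Hilbert spaces are weak Hilbert, and weak Hilbert spaces have the AP.
\end{theorem}

\subsection{Factorization of matrices through Hilbert space}

For an $n\times n$ matrix $G=(g_{ab})$, let $\gamma(G)$ be the minimum of $\max_a|\eta_a|\cdot\max_b|\xi_b|$ over all representations $g_{ab}=\langle\eta_a,\xi_b\rangle$ with vectors in a Hilbert space. This is a norm. Writing $s_1(G)\geq\cdots\geq s_n(G)$ for the singular values, we have
\begin{equation}\label{EQgamma}
\gamma(G)\leq\sqrt n\,\max_{a,b}|g_{ab}|,\qquad \sum_{r=1}^ns_r(G)\leq n\gamma(G).
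\end{equation}
For the first inequality, let the $\eta_a$ be the rows of $G$ and the $\xi_b$ the unit vectors. For the second, note that a representation expresses $G$ as a product of two operators whose Hilbert-Schmidt norms are at most $\sqrt n\max|\eta_a|$ and $\sqrt n\max|\xi_b|$.

Given a Banach space $E$, put
\[
\gamma_n(E)=\sup\big\{\gamma\big((f_a(x_b))_{a,b=1}^n\big):x_b\in B_E,\ f_a\in B_{E^*}\big\}.
\]
This sequence is nondecreasing, and $\gamma_n(E^*)=\gamma_n(E)$ if $E$ is reflexive.

\begin{lemma}\label{LEMhelly}
For every Banach space $E$ we have $d_n(E)\leq\gamma_{3n^2}(E)$.
\end{lemma}
\begin{proof}
Put $g=\gamma_{3n^2}(E)$, and let $F\subset E$ have a basis $e_1,\ldots,e_n\in B_F$. For $x\in B_F$ and $f\in B_{E^*}$, let $C(x,f)$ be the set of quadratic forms $q$ on $F$ such that $q\geq f^2$ on $F$ and $q(x),q(e_1),\ldots,q(e_n)\leq g^2$. These are compact convex subsets of a space of dimension $n(n+1)/2$. A form lying in all of them satisfies $\|z\|^2\leq q(z)\leq g^2\|z\|^2$ on $F$. By Helly's theorem, it therefore suffices to find a common point of any $n(n+1)/2+1$ of these sets.

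Such a collection involves at most $3n^2$ functionals $f_a$ and at most $3n^2$ vectors $x_b$, including $e_1,\ldots,e_n$. Write $f_a(x_b)=\langle\eta_a,\xi_b\rangle$ with $|\eta_a|\leq1$ and $|\xi_b|\leq g$. After an orthogonal projection, we may assume that each $\xi_b$ lies in the span of the $\eta_a$. Then $\sum c_bx_b=0$ implies $\sum c_b\xi_b=0$, so $x_b\mapsto\xi_b$ extends to a linear map $U$ on $F$, and $f_a=\langle\eta_a,U\,\cdot\,\rangle$ on $F$. The form $q(z)=|Uz|^2$ is the required point.
\end{proof}

\section{Finite-dimensional spaces associated with almost orthogonal systems}\label{SECfinite}

From now on,
\[
\theta=2^{-1/4}.
\]
Throughout this section we fix integers $D\geq1$ and $M\geq2^D$. The integers $0\leq i<2^D$ are called \textit{levels}, and we put $M_i=2^iM$. We are given a finite set $\Sigma$ and, for each level $i$, a finite-dimensional Euclidean space $H_i$ and unit vectors $v_{i,\sigma}\in H_i$, $\sigma\in\Sigma$, such that
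\begin{equation}\label{EQdata}
|\langle v_{i,\sigma},v_{i,\sigma'}\rangle|\leq4^{-M_i}\quad(\sigma\neq\sigma'),\qquad\qquad\log_2(2\,\#\Sigma)\leq4^M.
\end{equation}
Let $H$ be the orthogonal sum of the spaces $H_i$. For $x\in H$ and a set $J$ of levels, we write $x_J=(x_i)_{i\in J}$.

\subsection{The norm and a Hardy-type inequality}

For $0\leq h<D$, let $\cE_h$ be the set of pairs $e=(i,i')$ of levels such that $i'=i+2^h$ and the coefficient of $2^h$ in the binary expansion of $i$ is zero. We call these pairs \textit{edges}. Each $\cE_h$ is a partition of the set of levels. For an edge $e=(i,i')$, put $M_e=M_i$ and $H_e=H_i\oplus H_{i'}$, and define
\[
V_e:\rr^\Sigma\to H_e,\qquad V_et=(V_it,V_{i'}t),\qquad\text{where }\ V_it=\sum_{\sigma\in\Sigma}t_\sigma v_{i,\sigma}.
\]
We consider the norms $K_{e,r}$, $1\leq r\leq M_e$, and $\rho_e$ on $H_e$ given by
\[
K_{e,r}(z)^2=\min_{t\in\rr^\Sigma}\big(|z-V_et|^2+4^{-r}\|t\|_1^2\big),\qquad \rho_e(z)^2=\frac1{M_e}\sum_{r=1}^{M_e}K_{e,r}(z)^2.
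\]
Taking $t=0$ shows that $\rho_e(z)\leq|z|$. Since $K_{e,r}$ is a quotient norm under the map $(z,t)\mapsto z+V_et$, its dual norm is
\begin{equation}\label{EQdualK}
K_{e,r}^*(y)^2=|y|^2+4^r\|V_e^*y\|_\infty^2.
\end{equation}

\begin{definition}\label{DEFblock}
The space $Z$ associated with the above data is $H$ equipped with the norm
\[
\|x\|^2=\theta^{2D}|x|^2+\sum_{h=0}^{D-1}\theta^{2h}\sum_{e\in\cE_h}\rho_e(x_e)^2.
\]
We identify $Z^*$ with $H$, as a vector space, by means of the inner product.
\end{definition}

As $\sum_{h\geq0}\theta^{2h}<4$, we have
\begin{equation}\label{EQeuclid}
\theta^D|x|\leq\|x\|\leq2|x|.
\end{equation}
The lower bound can be much improved near any fixed level. For $0\leq h\leq D$, let $J_h(i)$ be the dyadic interval of $2^h$ levels which contains $i$.

\begin{proposition}\label{PROPhardy}
For every level $i$ and every $x\in Z$,
\[
\sum_{h=0}^D\theta^{2h}|x_{J_h(i)}|^2\leq400\|x\|^2.
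\]
\end{proposition}

The proof rests on the fact that $\rho_e$ controls the difference of the lengths of the two components.

\begin{lemma}\label{LEMlengths}
If $e=(i,i')$ and $z=(z_i,z_{i'})\in H_e$, then $\big||z_i|-|z_{i'}|\big|\leq3\rho_e(z)$.
\end{lemma}
\begin{proof}
Let $1\leq r\leq M_e$ and $t\in\rr^\Sigma$. By \eqref{EQdata}, $\big||V_it|^2-\|t\|_2^2\big|\leq4^{-r}\|t\|_1^2$, whence $\big||V_it|-\|t\|_2\big|\leq2^{-r}\|t\|_1$. The same holds for $i'$. Therefore
\[
\big||z_i|-|z_{i'}|\big|\leq|z_i-V_it|+|z_{i'}-V_{i'}t|+2\cdot2^{-r}\|t\|_1\leq\sqrt6\,\big(|z-V_et|^2+4^{-r}\|t\|_1^2\big)^{1/2}.
\]
It remains to minimize over $t$ and take the quadratic mean over $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROPhardy}]
Write $J_h=J_h(i)$, and let $h<D$. Each level $l\in J_h$ belongs to exactly one edge $e\in\cE_h$, and these $2^h$ edges partition $J_{h+1}$. By Lemma~\ref{LEMlengths} and the triangle inequality in $\rr^2$, we have $\sqrt2\,|x_l|\leq|x_e|+3\rho_e(x_e)$. Minkowski's inequality gives
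\[
\sqrt2\,|x_{J_h}|\leq|x_{J_{h+1}}|+3\bigg(\sum_{e\in\cE_h}\rho_e(x_e)^2\bigg)^{1/2}.
\]
Put $\alpha_h=\theta^h|x_{J_h}|$ for $h\leq D$, $\kappa_h=\theta^h(\sum_{e\in\cE_h}\rho_e(x_e)^2)^{1/2}$ for $h<D$, and $\kappa_D=\alpha_D$. Then $\sum_h\kappa_h^2=\|x\|^2$. Since $2^{-1/2}=\theta^2$, the last display implies $\alpha_h\leq\theta\alpha_{h+1}+3\kappa_h$, and so $\alpha_h\leq3\sum_{l=h}^D\theta^{l-h}\kappa_l$. By Young's inequality for convolutions,
\[
\bigg(\sum_{h=0}^D\alpha_h^2\bigg)^{1/2}\leq\frac3{1-\theta}\|x\|\leq20\|x\|.\qedhere
\]
\end{proof}

Say that an edge $(i,i')$ \textit{covers} the level $l$ if $i\leq l\leq i'$. The edges of $\cE_h$ which cover $l$ are pairwise disjoint and contained in $J_{h+1}(l)$. Since $400\,\theta^{-2}<570$, Proposition~\ref{PROPhardy} yields
\begin{equation}\label{EQcover}
\sum_{h=0}^{D-1}\theta^{2h}\sum_{\substack{e\in\cE_h\\ e\text{ covers }l}}|x_e|^2\leq570\|x\|^2.
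\end{equation}

\begin{corollary}\label{CORprojections}
Let $Q_lx$ be obtained from $x\in Z$ by replacing the components $x_i$, $i<l$, with zero. Then $|x_l|\leq20\|x\|$ and $\|Q_lx\|\leq24\|x\|$.
\end{corollary}
\begin{proof}
The first inequality is the term $h=0$ in Proposition~\ref{PROPhardy}. If $e$ does not cover $l$, then $(Q_lx)_e$ equals $x_e$ or $0$. For the other edges we use $\rho_e((Q_lx)_e)\leq|x_e|$. By \eqref{EQcover}, $\|Q_lx\|^2\leq571\|x\|^2$.
\end{proof}

\subsection{A representation of the duality between $Z$ and $Z^*$}

For an integer $s\geq1$, let $Z^{(s)}$ be the subspace of those $x\in Z$ such that $x_i=0$ whenever $M_i<s$. We now show that on $Z^{(s)}$ the duality is given by an inner product, up to an error of size $2^{-s}$. Let $I$ be the set of pairs $(e,r)$, where $e$ is an edge and $1\leq r\leq M_e$.

\begin{proposition}\label{PROPduality}
For every $s\geq1$ there are a Hilbert space $\cK$ and \textnormal{(}nonlinear\textnormal{)} maps
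\begin{align*}
\Phi&:Z^{(s)}\to\cK,&\Phi'&:Z^{(s)}\to\ell_2(I;\ell_1(\Sigma)),\\
\Psi&:Z^*\to\cK,&\Psi'&:Z^*\to\ell_2(I;\ell_\infty(\Sigma)),
\end{align*}
such that for all $x\in Z^{(s)}$ and $f\in Z^*$,
\begin{equation}\label{EQduality}
f(x)=\langle\Psi(f),\Phi(x)\rangle+2^{-s}\langle\Psi'(f),\Phi'(x)\rangle,
\end{equation}
and
\[
|\Phi(x)|\leq42\|x\|,\qquad\|\Phi'(x)\|\leq\|x\|,\qquad|\Psi(f)|\leq\|f\|,\qquad\|\Psi'(f)\|\leq\|f\|.
\]
\end{proposition}
\begin{proof}
We may assume that $Z^{(s)}\neq\{0\}$. For $e\in\cE_h$ put $c_e=\theta^{2h}/M_e$, so that
\[
\|x\|^2=\theta^{2D}|x|^2+\sum_{(e,r)\in I}c_eK_{e,r}(x_e)^2.
\]
This exhibits $Z$ as a subspace of a weighted $\ell_2$-sum. By the Hahn-Banach theorem, for each $f\in Z^*$ we can choose $y\in H$ and $y_{e,r}\in H_e$ such that, for all $x\in Z$,
\[
f(x)=\theta^{2D}\langle y,x\rangle+\sum_{(e,r)\in I}c_e\langle y_{e,r},x_e\rangle,\qquad \theta^{2D}|y|^2+\sum_{(e,r)\in I}c_eK_{e,r}^*(y_{e,r})^2=\|f\|^2.
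\]
For $x\in Z^{(s)}$ and $(e,r)\in I$, choose $t_{e,r}\in\rr^\Sigma$ attaining the minimum that defines $K_{e,r}(x_e)$, and put $t_{e,r}=0$ for $r\leq0$. We pair $y_{e,r}$ with the minimizer of index $r-s$. That is, with $\cK=H\oplus\bigoplus_{(e,r)\in I}H_e$, we define
\begin{align*}
\Phi(x)&=\Big(\theta^Dx,\big(\sqrt{c_e}\,(x_e-V_et_{e,r-s})\big)_{e,r}\Big),&\Phi'(x)&=\big(\sqrt{c_e}\,2^{s-r}t_{e,r-s}\big)_{e,r},\\
\Psi(f)&=\Big(\theta^Dy,\big(\sqrt{c_e}\,y_{e,r}\big)_{e,r}\Big),&\Psi'(f)&=\big(\sqrt{c_e}\,2^rV_e^*y_{e,r}\big)_{e,r}.
\end{align*}
Then \eqref{EQduality} holds. The bounds for $\Psi$ and $\Psi'$ follow from \eqref{EQdualK}, and the bound for $\Phi'$ from the choice of the $t_{e,r}$. Separating the terms with $r>s$ from those with $r\leq s$, we also get
\[
|\Phi(x)|^2\leq\|x\|^2+\sum_{h=0}^{D-1}\theta^{2h}\sum_{e\in\cE_h}\min\Big\{1,\frac s{M_e}\Big\}|x_e|^2.
\]
Let $l$ be the first level with $M_l\geq s$. An edge $e=(i,i')$ with $i<l$ and $x_e\neq0$ covers $l$, so by \eqref{EQcover} these edges contribute at most $570\|x\|^2$ to the double sum. For fixed $i\geq l$, the edges $e=(i,i')$ cover $i$ and satisfy $s/M_e\leq2^{l-i}$, so they contribute at most $2^{l-i}\cdot570\|x\|^2$. Altogether,
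\[
|\Phi(x)|^2\leq(1+3\cdot570)\|x\|^2\leq42^2\|x\|^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{CORtype}
The type $2$ constant of $Z^*$ is at most $42+C_0$.
\end{corollary}
\begin{proof}
Take $s=M$, so that $Z^{(s)}=Z$. For $f_1,\ldots,f_n\in Z^*$ and any signs $\epsilon_a$, identity \eqref{EQduality}, applied to each $f_a$, gives
\[
\Big\|\sum_a\epsilon_af_a\Big\|\leq42\Big|\sum_a\epsilon_a\Psi(f_a)\Big|+2^{-M}\Big\|\sum_a\epsilon_a\Psi'(f_a)\Big\|.
\]
By \eqref{EQdata}, the type $2$ constant of $\ell_2(I;\ell_\infty(\Sigma))$ is at most $C_02^M$. The claim follows by taking quadratic means over the signs.
\end{proof}

\subsection{Distinguished vectors and functionals}

The next estimates show that the lower bound in \eqref{EQeuclid} is essentially attained, and identify some functionals whose norm is nevertheless comparable to their Euclidean length.

\begin{proposition}\label{PROPspecial}
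\begin{enumerate}[\rm(i)]
\item For $\sigma\in\Sigma$, the vector $v_\sigma=(v_{i,\sigma})_i$ satisfies $\|v_\sigma\|\leq2\theta^D\,2^{(D-1)/2}$.
\item Let $y\in H$ satisfy $|y_i|\leq1$ for all $i$, and
\begin{equation}\label{EQcancel}
\big|\langle y_i,v_{i,\sigma}\rangle+\langle y_{i+1},v_{i+1,\sigma}\rangle\big|\leq2\cdot4^{-M_i}
\end{equation}
for all even $i$ and all $\sigma\in\Sigma$. Then $\|y\|_{Z^*}\leq\sqrt3\;2^{(D-1)/2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Taking for $t$ the unit vector of index $\sigma$, we see that $K_{e,r}((v_\sigma)_e)\leq2^{-r}$. Hence $\rho_e((v_\sigma)_e)^2\leq1/(3M)$. Since $1/M\leq2^{-D}\leq\theta^{2D}$,
\[
\|v_\sigma\|^2\leq2^D\theta^{2D}+\frac{4\cdot2^{D-1}}{3M}\leq2^{D+1}\theta^{2D},
\]
which is (i). Under the assumptions of (ii), formula \eqref{EQdualK} gives $K^*_{e,r}(y_e)^2\leq2+4^{r+1-2M_e}\leq3$ for all $e\in\cE_0$ and $r\leq M_e$. Thus $|\langle y_e,x_e\rangle|\leq\sqrt3\,\rho_e(x_e)$ for each of the $2^{D-1}$ edges $e\in\cE_0$. Summing over these edges and using the Cauchy-Schwarz inequality, we obtain (ii).
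\end{proof}

\section{A weak Hilbert space of type $2$}\label{SECwh}

\subsection{Choice of the dimensions and of the systems}

Fix a nondecreasing sequence of integers $(D_j)_{j\geq1}$ with
\begin{equation}\label{EQDj}
1\leq D_j\leq j,\qquad\sum_{j=1}^\infty\theta^{D_j}<\infty;
\end{equation}
for instance, one may take $D_j=j$. Let
\[
\nu_0=8,\quad\nu_1=16,\quad\nu_2=32,\qquad\nu_{j+3}=2^{\nu_j}.
\]
By induction $\nu_{j+1}\geq2\nu_j$, and so $\nu_j-\nu_{j-1}\geq\nu_{j-1}\geq2^j$. For $j\geq1$ and $0\leq i<2^{D_j}$, put
\[
M_{j,i}=2^{\nu_{j-1}+i},\qquad m_{j,i}=2^{8M_{j,i}},\qquad H_{j,i}=L_2(\{1,\ldots,m_{j,i}\}),
\]
and let $n_j=2^{8\nu_{j+3}}$ for $j\geq0$. Then $n_j$ divides $n_{j+1}$, and $n_{j-1}\leq m_{j,i}<n_j$. Furthermore, when the pairs $(j,i)$ are ordered lexicographically, each $m_{j,i}$ is at least the square of its predecessor.

For $j\geq1$, let $\Omega_j=\zz/n_j\zz$ and $\cH_j=L_2(\Omega_j)$. We denote by $\cH$ the inner product space of finitely supported sequences $\xi=(\xi_j)_{j\geq1}$ with $\xi_j\in\cH_j$, and regard each $\cH_j$ as a subspace of $\cH$. Put $[j,i]=j$ if $i$ is even, and $[j,i]=j+1$ if $i$ is odd. Given functions $\varepsilon_{j,i,\omega}\in H_{j,i}$ with values $\pm1$, where $\omega\in\Omega_{j+1}$, we define $R_{j,i,\omega}:\cH\to H_{j,i}$ by
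\[
(R_{j,i,\omega}\xi)(\tau)=\varepsilon_{j,i,\omega}(\tau)\,\xi_{[j,i]}(\omega+\tau),\qquad1\leq\tau\leq m_{j,i},
\]
where $\omega+\tau$ is read modulo $n_{[j,i]}$. Thus, up to signs, $R_{j,i,\omega}$ restricts one component of $\xi$ to a short interval. For fixed $\tau$, the point $\omega+\tau$ is uniformly distributed in $\Omega_{[j,i]}$, and therefore
\begin{equation}\label{EQaverage}
\ee_\omega\langle R_{j,i,\omega}\xi,R_{j,i,\omega}\eta\rangle=\langle\xi_{[j,i]},\eta_{[j,i]}\rangle,\qquad\xi,\eta\in\cH.
\end{equation}

The following lemma is proved in the appendix. We write $u\otimes v$ for the operator $\xi\mapsto\langle v,\xi\rangle u$.

\begin{lemma}\label{LEMrandom}
There exist sets $\Gamma_j$ with $n_{j+1}^3$ elements, and functions $a_{j,k}\in\cH_j$, $b_{j,k}\in\cH_{j+1}$ \textnormal{(}$j\geq1$, $k\in\Gamma_j$\textnormal{)} and $\varepsilon_{j,i,\omega}\in H_{j,i}$, all with values $\pm1$, which have the following properties.
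\begin{enumerate}[\rm(a)]
\item For every $j$,
\[
\ee_k\,a_{j,k}\otimes a_{j,k}=\frac{I_{\cH_j}}{n_j},\qquad\ee_k\,b_{j,k}\otimes b_{j,k}=\frac{I_{\cH_{j+1}}}{n_{j+1}},\qquad\ee_k\,a_{j,k}\otimes b_{j,k}=\ee_k\,b_{j,k}\otimes a_{j,k}=0.
\]
\item Let $\cS_l$ be the indexed family in $\cH_l$ formed by all the $a_{l,k}$ and, if $l\geq2$, all the $b_{l-1,k}$. If $\omega,\omega'\in\Omega_{j+1}$ and $\xi,\xi'$ are members of $\cS_{[j,i]}$, then
\[
|\langle R_{j,i,\omega}\xi,R_{j,i,\omega'}\xi'\rangle|\leq4^{-M_{j,i}},
\]
unless $\omega=\omega'$ and $\xi,\xi'$ are the same member of the family.
\end{enumerate}
\end{lemma}

We fix such functions, and put
\[
p_{j,k}=a_{j,k}+b_{j,k},\qquad q_{j,k}=a_{j,k}-b_{j,k}.
\]

\begin{definition}\label{DEFspace}
Let $Z_j$ be the space of Definition~\ref{DEFblock} associated with
\[
D=D_j,\quad M=M_{j,0},\quad H_i=H_{j,i},\quad\Sigma=\Gamma_j\times\Omega_{j+1},\quad v_{i,(k,\omega)}=R_{j,i,\omega}\,p_{j,k}.
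\]
We define
\[
\mathcal Z=\Big(\sum_{j\geq1}Z_j\Big)_2,\qquad X=\mathcal Z^*=\Big(\sum_{j\geq1}Z_j^*\Big)_2.
\]
\end{definition}

These data satisfy the assumptions of Section~\ref{SECfinite}. Indeed, $M=2^{\nu_{j-1}}\geq2^{D_j}$, the vectors $v_{i,\sigma}$ have values $\pm1$, and their inner products are controlled by Lemma~\ref{LEMrandom}(b). Finally, $M=\nu_{j+2}$, so $\log_2(2\,\#\Sigma)=1+32\nu_{j+4}\leq\nu_{j+5}^2=4^M$.

\subsection{Singular values and determinants}

\begin{theorem}\label{THMwh}
The space $X$ is a weak Hilbert space of type $2$ with a Schauder basis. Furthermore, $d_n(X)\leq45\,\theta^{-D_j}$ whenever $j\geq1$ and $n\leq\nu_j$.
\end{theorem}
\begin{proof}
The space $X$ has type $2$ by Corollary~\ref{CORtype}, and both $X$ and $\mathcal Z$ are reflexive. Number the pairs $(j,i)$ lexicographically by $l=1,2,\ldots$, and write $M(l)$ and $m(l)=2^{8M(l)}$ for the corresponding values of $M_{j,i}$ and $m_{j,i}$. Let $P_l$ be the coordinate projection of $\mathcal Z$ onto the $l$-th space $H_{j,i}$, and let $Q_l=I-P_1-\cdots-P_{l-1}$. By \eqref{EQeuclid} and Corollary~\ref{CORprojections},
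\begin{equation}\label{EQfdd}
\tfrac12\|P_lx\|\leq|P_lx|\leq20\|x\|,\qquad\|Q_l\|\leq24.
\end{equation}
Hence orthonormal bases of the spaces $H_{j,i}$, listed one after another, form a Schauder basis of $\mathcal Z$. By reflexivity, the biorthogonal functionals form a basis of $X$.

Put $\mathcal Z^{(s)}=(\sum_jZ_j^{(s)})_2$. Applying Proposition~\ref{PROPduality} in each summand, we see that a matrix $(f_a(x_b))_{a,b=1}^n$ with $x_b\in B_{\mathcal Z^{(s)}}$ and $f_a\in B_X$ is the sum of a matrix of $\gamma$-norm at most $42$ and a matrix with entries bounded by $2^{-s}$. By \eqref{EQgamma}, such a matrix satisfies
\begin{equation}\label{EQtail}
\gamma\big((f_a(x_b))_{a,b=1}^n\big)\leq43,\qquad\text{provided that }4^s\geq n.
\end{equation}

Now let $x_1,\ldots,x_n\in B_{\mathcal Z}$ and $f_1,\ldots,f_n\in B_X$ be arbitrary, and put $G=(f_a(x_b))$. Let $s$ be the least positive integer with $4^s\geq n$, and let $l_0$ be the first index with $M(l_0)\geq s$. Then $\mathcal Z^{(s)}$ is the range of $Q_{l_0}$, and $m(l)\leq4^{4(s-1)}\leq n^4$ for $l<l_0$. We decompose
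\[
G=G_\infty+\sum_{l<l_0}G_l,\qquad G_\infty=\big(f_a(Q_{l_0}x_b)\big),\qquad G_l=\big(f_a(P_lx_b)\big).
\]
From \eqref{EQfdd} and \eqref{EQtail} we obtain
\[
\gamma(G_\infty)\leq24\cdot43=1032,\qquad\gamma(G_l)\leq40,\qquad\rank G_l\leq m(l).
\]

Fix $1\leq r\leq n$, and let $G'$ be the sum of those $G_l$ for which $m(l)\leq r/4$. Since $m(l+1)\geq m(l)^2\geq2m(l)$, the rank of $G'$ is at most $r/2$. For the same reason, at most $3+\log_2(n/r)$ indices satisfy $r/4<m(l)\leq n$, and at most two satisfy $n<m(l)\leq n^4$. So $G-G'$ is the sum of $G_\infty$ and at most $5+\log_2(n/r)\leq5n/r$ of the matrices $G_l$. It follows that $\gamma(G-G')\leq1232\,n/r$, and then \eqref{EQgamma} gives
\begin{equation}\label{EQsingular}
s_r(G)\leq s_{r-\rank G'}(G-G')\leq\frac2r\cdot n\,\gamma(G-G')\leq2500\,\frac{n^2}{r^2}.
\end{equation}
Consequently,
\[
|\det G|=\prod_{r=1}^ns_r(G)\leq2500^n\,\frac{n^{2n}}{(n!)^2}\leq(2500\,e^2)^n.
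\]
As $X^*=\mathcal Z$, Theorem~\ref{THMpisier} shows that $X$ is weak Hilbert.

Finally, let $n\leq\nu_j$ and $s=M_{j+1,0}=2^{\nu_j}$. Then $4^s\geq3n^2$, and $\mathcal Z$ is the $\ell_2$-sum of $\mathcal Z^{(s)}$ and $(Z_1\oplus\cdots\oplus Z_j)_2$. The latter space is $2\theta^{-D_j}$-isomorphic to a Euclidean space, by \eqref{EQeuclid}. Hence Lemma~\ref{LEMhelly} and \eqref{EQtail} yield
\[
d_n(X)\leq\gamma_{3n^2}(X)=\gamma_{3n^2}(\mathcal Z)\leq43+2\theta^{-D_j}\leq45\,\theta^{-D_j}.\qedhere
\]
\end{proof}

\section{The space $\ell_2(X)$ and nuclear operators}\label{SECsum}

\subsection{Averaging over copies of the blocks}

Put
\[
W_j=L_2(\Omega_{j+1};Z_j^*),\qquad\text{so that}\qquad W_j^*=L_2(\Omega_{j+1};Z_j).
\]
As vector spaces, both coincide with the Euclidean space $L_2(\Omega_{j+1};\bigoplus_iH_{j,i})$, whose inner product gives the duality. Since $W_j$ is isometric to the $\ell_2$-sum of finitely many copies of $Z_j^*$, the space
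\[
W=\Big(\sum_{j\geq1}W_j\Big)_2
\]
is isometric to a $1$-complemented subspace of $\ell_2(X)$. We define linear maps $A_j:\cH\to W_j$ by
\[
(A_j\xi)(\omega)=2^{(1-D_j)/2}\,\big(R_{j,i,\omega}\xi\big)_{0\leq i<2^{D_j}}.
\]

\begin{lemma}\label{LEMA}
For all $j,l\geq1$ and $k\in\Gamma_j$, the following hold.
\begin{enumerate}[\rm(i)]
\item $\langle A_j\xi,A_j\eta\rangle=\langle\xi_j,\eta_j\rangle+\langle\xi_{j+1},\eta_{j+1}\rangle$ for $\xi,\eta\in\cH$.
\item $\|A_jp_{j,k}\|_{W_j^*}\leq2\theta^{D_j}$ and $\|A_ja_{j,k}\|_{W_j^*}\leq2$.
\item $\|A_lq_{j,k}\|_{W_l}\leq\sqrt3$, and $A_lq_{j,k}=0$ if $|l-j|>1$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $2^{D_j-1}$ levels of each parity, so (i) follows from \eqref{EQaverage}. The first inequality in (ii) is Proposition~\ref{PROPspecial}(i), applied for each $\omega$. The second one follows from (i) and \eqref{EQeuclid}.

The vector $A_l\xi$ depends only on $\xi_l$ and $\xi_{l+1}$, which gives the second assertion in (iii). For the first, fix $\omega\in\Omega_{l+1}$ and put $y_i=R_{l,i,\omega}\,q_{j,k}$, so that $|y_i|\leq1$. By Proposition~\ref{PROPspecial}(ii), it is enough to check \eqref{EQcancel} for the system defining $Z_l$.

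If $l=j$, then $y_i=(-1)^iv_{i,(k,\omega)}$. For $\sigma=(k,\omega)$ the two inner products in \eqref{EQcancel} are $1$ and $-1$, and for any other $\sigma$ each has modulus at most $4^{-M_{l,i}}$.

If $l=j+1$, then $y_i=0$ for odd $i$, while for even $i$,
\[
y_i=-R_{l,i,\omega}\,b_{j,k},\qquad v_{i,(k',\omega')}=R_{l,i,\omega'}\,a_{j+1,k'}.
\]
If $l=j-1$, then $y_i=0$ for even $i$, while for odd $i$,
\[
y_i=R_{l,i,\omega}\,a_{j,k},\qquad v_{i,(k',\omega')}=R_{l,i,\omega'}\,b_{j-1,k'}.
\]
In both cases the two functions being restricted are different members of $\cS_{[l,i]}$, and \eqref{EQcancel} follows from Lemma~\ref{LEMrandom}(b).
\end{proof}

\subsection{Failure of the approximation property and of the trace formula}

We now apply the trace argument of Enflo and Davie.

\begin{proposition}\label{PROPenflo}
Let $E$ be a Banach space with a finite-dimensional Schauder decomposition $(E_j)$ such that $\sup_jd(E_j,W_j)<\infty$. Then $E$ has a subspace without the CAP. Furthermore, there are $z_\mu\in E$ and $\varphi_\mu\in E^*$ such that
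\[
\sum_\mu\|\varphi_\mu\|\|z_\mu\|<\infty,\qquad\sum_\mu\varphi_\mu(z_\mu)=1,
\]
and the operator $T=\sum_\mu\varphi_\mu(\cdot)z_\mu$ satisfies $T^2=0$.
\end{proposition}
\begin{proof}
Choose isomorphisms $U_j:W_j\to E_j$ with $\|U_j\|\leq1$ and uniformly bounded inverses. Let $\Pi_j:E\to W_j$ be the $j$-th coordinate projection followed by $U_j^{-1}$. Then $C=\sup_j\|\Pi_j\|$ is finite and $\|\Pi_jz\|\to0$ for every $z\in E$. This convergence is therefore uniform on compact sets. Define
\[
A:\cH\to E,\qquad A\xi=\sum_lU_lA_l\xi,
\]
where the sum is finite, and let $F$ be the closure of $A(\cH)$. By Lemma~\ref{LEMA}(i), $\langle A_j\eta,\Pi_jA\xi\rangle=\langle\eta,\xi\rangle$ for all $\xi\in\cH$ and $\eta\in\cH_j\oplus\cH_{j+1}$. Hence $A\xi\mapsto\xi_j$ is well defined and extends to a bounded operator $\pi_j:F\to\cH_j$, and
\begin{equation}\label{EQcoordinates}
\langle A_j\eta,\Pi_jz\rangle=\langle\eta,\pi_jz+\pi_{j+1}z\rangle,\qquad z\in F,\quad\eta\in\cH_j\oplus\cH_{j+1}.
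\end{equation}
Consider the vectors $x_{j,k}\in F$ and the functionals $f_{j,k},g_{j,k}\in E^*$ given by
\[
x_{j,k}=Aq_{j,k},\qquad f_{j,k}(z)=\langle A_jp_{j,k},\Pi_jz\rangle,\qquad g_{j,k}(z)=\langle A_ja_{j,k},\Pi_jz\rangle.
\]
Parts (ii) and (iii) of Lemma~\ref{LEMA} show that
\begin{equation}\label{EQsizes}
\|x_{j,k}\|\leq6,\qquad\|f_{j,k}\|\leq2C\theta^{D_j},\qquad|g_{j,k}(z)|\leq2\|\Pi_jz\|.
\end{equation}

For a bounded operator $S$ on $F$, we introduce the normalized traces
\[
\beta_j(S)=\frac1{n_j}\tr\big(\pi_jSA|_{\cH_j}\big).
\]
Clearly $\beta_j(I_F)=1$. By Lemma~\ref{LEMrandom}(a),
\[
\ee_k\langle a_{j,k},\pi_jSAa_{j,k}\rangle=\beta_j(S),\qquad\ee_k\langle b_{j,k},\pi_{j+1}SAb_{j,k}\rangle=\beta_{j+1}(S),
\]
and the mixed averages $\ee_k\langle a_{j,k},\pi_jSAb_{j,k}\rangle$ and $\ee_k\langle b_{j,k},\pi_{j+1}SAa_{j,k}\rangle$ vanish. Together with \eqref{EQcoordinates}, this gives
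\begin{equation}\label{EQbeta}
\beta_j(S)=\ee_k\,g_{j,k}(Sx_{j,k}),\qquad\beta_j(S)-\beta_{j+1}(S)=\ee_k\,f_{j,k}(Sx_{j,k}).
\end{equation}
By \eqref{EQDj} and \eqref{EQsizes}, the limit
\[
\beta(S):=\lim_{j\to\infty}\beta_j(S)=\ee_k\,g_{1,k}(Sx_{1,k})-\sum_{j=1}^\infty\ee_k\,f_{j,k}(Sx_{j,k})
\]
exists. Listing the terms on the right, we can write it as $\sum_\mu\varphi_\mu(Sz_\mu)$, where $z_\mu\in F$, $\varphi_\mu\in E^*$, and $\sum_\mu\|\varphi_\mu\|\|z_\mu\|<\infty$. Thus $\beta$ has the form \eqref{EQfunctional}, and $\sum_\mu\varphi_\mu(z_\mu)=\beta(I_F)=1$. If $S$ is compact, all the vectors $Sx_{j,k}$ lie in one compact set, so \eqref{EQsizes} and \eqref{EQbeta} yield
\[
|\beta_j(S)|\leq2\max_k\|\Pi_jSx_{j,k}\|\to0.
\]
Hence $\beta$ vanishes on the compact operators of $F$ but not on its identity, and $F$ fails the CAP.

The corresponding operator on $E$ is
\[
Tz=\ee_k\,g_{1,k}(z)x_{1,k}-\sum_{j=1}^\infty\ee_k\,f_{j,k}(z)x_{j,k}.
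\]
Its range is contained in $F$. On the other hand, \eqref{EQcoordinates} and Lemma~\ref{LEMrandom}(a) give, for $\xi\in\cH$,
\[
TA\xi=A\bigg(\frac{\xi_1}{n_1}-\sum_{j=1}^\infty\Big(\frac{\xi_j}{n_j}-\frac{\xi_{j+1}}{n_{j+1}}\Big)\bigg)=0.
\]
So $T$ vanishes on $F$, and $T^2=0$.
\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{THMmain}
Let $w:\nn\to[1,\infty)$ be nondecreasing with $\sum_j1/w(j)<\infty$. There is a weak Hilbert space $X$ of type $2$, with a Schauder basis and with $d_n(X)\leq54\,w(\log^*n)$ for $n\geq2$, which has the following properties.
\begin{enumerate}[\rm(i)]
\item The space $\ell_2(X)$ has a subspace without the CAP. More generally, so does every Banach space in which $\ell_2(X)$ is crudely finitely representable.
\item The space $\ell_2(X)$ has the AP, and there is a nuclear operator $T$ on $\ell_2(X)$ with $T^2=0$ and $\tr T=1$. In particular, the Grothendieck-Lidskii formula fails in $\ell_2(X)$.
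\end{enumerate}
\end{theorem}
\begin{proof}
Put
\[
D_j=\min\big\{j,\,1+\lfloor4\log_2w(\lceil j/3\rceil)\rfloor\big\}.
\]
This sequence is nondecreasing, and it satisfies \eqref{EQDj} because $\theta^{D_j}\leq\theta^j+1/w(\lceil j/3\rceil)$. Let $X$ be the space of Definition~\ref{DEFspace}. By Theorem~\ref{THMwh}, it is a weak Hilbert space of type $2$ with a basis. If $n\geq2$ and $l=\log^*n$, then the recursion $\nu_{j+3}=2^{\nu_j}$ shows that $n\leq\nu_{3l}$. Therefore
\[
d_n(X)\leq45\,\theta^{-D_{3l}}\leq45\cdot2^{1/4}w(l)\leq54\,w(l).
\]

To prove (i), suppose that every finite-dimensional subspace of $\ell_2(X)$ is $C$-isomorphic to a subspace of $Y$. We claim that each subspace $Y_0\subset Y$ of finite codimension $c$ contains a $C$-isomorphic copy of $W_j$. Indeed, take $N>c\dim W_j$ and a $C$-isomorphic embedding $U:\ell_2^N(W_j)\to Y$. The condition
\[
U(\lambda_1y,\ldots,\lambda_Ny)\in Y_0\qquad\text{for all }y\in W_j
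\]
amounts to $c\dim W_j$ homogeneous linear equations in $\lambda\in\rr^N$, so it has a solution with $|\lambda|=1$. This proves the claim.

We now use Mazur's selection argument. Having chosen $E_1,\ldots,E_j\subset Y$, take a finite set $\Lambda_j\subset B_{Y^*}$ such that $\|y\|\leq2\max_{f\in\Lambda_j}|f(y)|$ on $E_1+\cdots+E_j$, and choose a $C$-isomorphic copy $E_{j+1}$ of $W_{j+1}$ annihilated by $\Lambda_1\cup\cdots\cup\Lambda_j$. The spaces $E_j$ form a Schauder decomposition of their closed span, with partial sum projections of norm at most $2$. Thus (i) follows from Proposition~\ref{PROPenflo}.

As for (ii), the space $\ell_2(X)$ has the AP because $X$ has a basis. Apply Proposition~\ref{PROPenflo} to the complemented subspace $W$ of $\ell_2(X)$, and compose the resulting operator with a projection onto $W$. We obtain a nuclear operator on $\ell_2(X)$ with trace $1$ and square $0$. Such an operator has no nonzero eigenvalues, so \eqref{EQlidskii} does not hold for it.
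\end{proof}

\subsection{Further consequences}

Let $X$ be as in Theorem~\ref{THMmain}. Given an infinite-dimensional Banach space $U$ with a normalized $1$-unconditional basis $(e_n)$, we write $U(X)$ for the space of sequences $(x_n)$ in $X$ such that $\sum_n\|x_n\|e_n$ converges in $U$, equipped with the norm of this sum.

\begin{corollary}
Every finite direct sum of copies of $X$ has the HAP, but no space of the form $U(X)$ has it.
\end{corollary}
\begin{proof}
The first assertion is contained in Theorem~\ref{THMpisier}. By Krivine's theorem \cite{Kri}, there is $p\in[1,\infty]$ such that, for every $N$, some disjointly supported vectors $u_1,\ldots,u_N\in U$ are $2$-equivalent to the unit vector basis of $\ell_p^N$. Since $\|\sum_au_a\otimes x_a\|_{U(X)}=\|\sum_a\|x_a\|u_a\|_U$, the spaces $\ell_p^N(X)$ embed uniformly into $U(X)$. If $p=2$, we apply Theorem~\ref{THMmain}(i). If $p\neq2$, then $U(X)$ fails to have type $2-\varepsilon$ or cotype $2+\varepsilon$ for some $\varepsilon>0$, so it has a subspace without the AP by Szankowski's theorem \cite{Sza}.
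\end{proof}

\begin{corollary}
For the weak Hilbert space $Y=X\oplus_2X^*$, the space $\ell_2(Y)$ has both a subspace and a quotient without the AP.
\end{corollary}
\begin{proof}
If $F\subset\ell_2(X)$ fails the AP, then so does $F^*$, which is a quotient of $\ell_2(X^*)$.
\end{proof}

\begin{remark}\label{REMcomplex}
The complexification $X_{\mathbb C}$ is a complex weak Hilbert space. Indeed, a matrix $(f_a(x_b))$ formed from the unit balls of $X_{\mathbb C}$ and its dual is a combination, with bounded coefficients, of four real matrices satisfying \eqref{EQsingular}. It therefore satisfies \eqref{EQsingular} with a larger constant, and Theorem~\ref{THMpisier} applies as before. The complexification of a subspace of $\ell_2(X)$ without the CAP again fails the CAP, and the complexification of $T$ has square zero and trace one. Thus both the HAP and the trace formula fail in $\ell_2(X_{\mathbb C})$.
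\end{remark}

\section{Appendix: existence of the almost orthogonal systems}

We use Hoeffding's inequality in the following form: the mean of $m$ independent symmetric signs exceeds $m^{-1/4}$ in modulus with probability at most $2\exp(-\sqrt m/2)$. Note that $m_{j,i}^{-1/4}=4^{-M_{j,i}}$.

\begin{proof}[Proof of Lemma~\ref{LEMrandom}]
Let $\Gamma_j=(\zz/2\zz)^{24\nu_{j+4}}$, with its usual dot product. This group has $n_{j+1}^3$ elements. For each $j\geq1$ and each point $\tau$ of the disjoint union $\Omega_j\sqcup\Omega_{j+1}$, choose $\phi_j(\tau)\in\Gamma_j$ and $\delta_j(\tau)\in\{-1,1\}$. Choose also all the values of the functions $\varepsilon_{j,i,\omega}$. All these choices are made uniformly at random and independently. Put
\[
u_{j,k}(\tau)=\delta_j(\tau)(-1)^{k\cdot\phi_j(\tau)},\qquad a_{j,k}=u_{j,k}|_{\Omega_j},\qquad b_{j,k}=u_{j,k}|_{\Omega_{j+1}}.
\]

If $\phi_j$ is injective, the orthogonality of characters shows that $\ee_k\,u_{j,k}(\tau)u_{j,k}(\tau')$ equals $1$ for $\tau=\tau'$ and $0$ otherwise. Since the measures on $\Omega_j$ and $\Omega_{j+1}$ are normalized, this is exactly (a). The probability that $\phi_j$ is not injective is at most $\binom{2n_{j+1}}2n_{j+1}^{-3}\leq2/n_{j+1}$.

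Next, an inner product in (b) is the mean of the $m_{j,i}$ numbers
\[
\varepsilon_{j,i,\omega}(\tau)\,\varepsilon_{j,i,\omega'}(\tau)\,\xi(\omega+\tau)\,\xi'(\omega'+\tau),\qquad1\leq\tau\leq m_{j,i}.
\]
We check that these are independent symmetric signs. If $\omega\neq\omega'$, this follows by conditioning on everything except $\varepsilon_{j,i,\omega}$. Suppose that $\omega=\omega'$, and let $l=[j,i]$. The points $\omega+\tau$ are distinct in $\Omega_l$, because $m_{j,i}<n_l$, so it is enough to see that the values of the function $\xi\xi'$ are independent symmetric signs. If $\xi=a_{l,k}$ and $\xi'=a_{l,k'}$ with $k\neq k'$, this is clear from $\xi\xi'=(-1)^{(k+k')\cdot\phi_l}$. Two functions $b_{l-1,k}$ and $b_{l-1,k'}$ are treated in the same way. In the remaining case $\xi\xi'=a_{l,k}b_{l-1,k'}$, and we condition on everything except $\delta_l$.

For fixed $j$ and $i$, there are at most $n_{j+1}\cdot2n_{j+2}^3\leq n_{j+2}^4$ choices of $(\omega,\xi)$, and hence at most $n_{j+2}^8/2$ inner products to consider. There are at most $2^j\leq n_{j+2}$ values of $i$. Moreover,
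\[
\sqrt{m_{j,i}}\geq\sqrt{n_{j-1}}=2^{4\nu_{j+2}}=\nu_{j+5}^4,\qquad n_{j+2}=2^{8\nu_{j+5}}.
\]
By Hoeffding's inequality, the probability that (b) fails for a given $j$ is at most
\[
n_{j+2}^9\exp\big(-\nu_{j+5}^4/2\big)\leq\exp\big(72\nu_{j+5}-\nu_{j+5}^4/2\big)\leq e^{-\nu_{j+5}}.
\]
Since $\sum_{j\geq1}(2/n_{j+1}+e^{-\nu_{j+5}})<1$, with positive probability (a) and (b) hold for all $j$ simultaneously.
\end{proof}

\end{document}
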